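\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\mesh}{{\rm mesh}}

\begin{document}

\title[Homeomorphisms through reflected relations]{Homeomorphisms of the pseudoarc through\\ reflected relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Po\'or and Solecki that, for the pseudoarc $P$, some sequence in $\Homeo(P)^\bbN$ has a dense diagonal conjugacy class. The proof yields the strong form of the theorem, in which the sequence is a generic sequence of automorphisms of the pre-pseudoarc $\bbP$. It rests on one observation: if a set touches all four sides of a square, then it touches its mirror image in each side. With the same tools, we give a short construction of a homeomorphism of $P$ none of whose conjugates comes from $\Aut(\bbP)$.
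\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}[Po\'or--Solecki]\label{T:homeo}
Give the homeomorphism group $\Homeo(P)$ of the pseudoarc $P$ the topology of uniform convergence. If $I$ is a non-empty finite set or $I=\bbN$, then the action
\[
\Homeo(P)\times \Homeo(P)^I\ni \big(g,(h_i)_{i\in I}\big)\mapsto (gh_ig^{-1})_{i\in I}
\]
has a dense orbit.
\end{theorem}

For a single homeomorphism, the problem goes back to Kwiatkowska \cite{Kw}, and it was solved by Bice and Malicki \cite{BM}. The general case is \cite[Theorem~1.1]{PS}. For background on dense conjugacy classes, see \cite{GW} and \cite{KR}; a recent general criterion for homeomorphism groups is in \cite{Ma}.

Irwin and Solecki \cite{IS} represented $P$ as a quotient of the pre-pseudoarc $\bbP$, the projective Fra\"iss\'e limit of the finite linear graphs. The quotient map induces a continuous homomorphism $\pr\colon \Aut(\bbP)\to\Homeo(P)$. Theorem~\ref{T:homeo} is an immediate consequence of the next statement, which is \cite[Theorem~4.1]{PS} and contains \cite[Theorem~1.2]{PS}. It is this statement that we prove.

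\begin{theorem}[Po\'or--Solecki]\label{T:generic}
Let $I$ be as above. The tuples $(\gamma_i)\in \Aut(\bbP)^I$ for which
\[
\big\{ \big(\pr(\tau\gamma_i\tau^{-1})\big)_{i\in I}\mid \tau\in \Aut(\bbP)\big\}
\]
is dense in $\Homeo(P)^I$ form a dense $G_\delta$ subset of the Polish space $\Aut(\bbP)^I$.
\end{theorem}

The idea is as follows. At a finite scale, an automorphism of $\bbP$ is a connected set $r$ of cells of a square board that meets every row and every column. A homeomorphism of $P$ gives a set $s$ of the same kind, and $s$ is connected even if diagonal steps are forbidden. Put a small copy of $r$ into every cell of $s$, so that copies in cells with a common side are mirror images. Such copies touch, and so their union is connected. An automorphism realizing the union is close to the given automorphism, and one of its conjugates is close to the given homeomorphism. The conjugating element depends only on the board, so tuples need no extra work.

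The proof in \cite{PS} goes through uniformities on $\Aut(\bbP)$, a category of pairs of epimorphisms with approximate morphisms, and a half-approximate joint projection property. That property is verified by building an epimorphism recursively, with an eight-case distinction at the recursive step. Here the required object is given by the single formula \eqref{E:tiling}, and there is no recursion, case analysis, or approximate commutation. We also do not use the density of the image of $\Aut(\bbP)$ in $\Homeo(P)$; it comes out of the proof. The whole argument is in Sections~\ref{S:rel} and~\ref{S:dense}.

Several ingredients come from earlier work. Connected surjective relations, the neighborhoods they define, and the relations attached to automorphisms and homeomorphisms are used in Kwiatkowska's study of involutions \cite[Section~2]{Kw}, where the device of walking through such a relation appears in a lemma credited to Solecki. Section~\ref{S:rel} adapts this material. Our two notions of connectedness are those of the Steinhaus chessboard theorem, applied to amalgamation in \cite{Kw}. Relations between finite graphs are also the language of \cite{BM}. The zigzag maps $\alpha,\beta$ in Lemma~\ref{L:reflect} are those of \cite[Lemma~4.2]{PS}, and the Baire category step is the usual one, as in \cite{KR}. The simplification comes from pulling back relations along $\alpha$ and $\beta$ instead of lifting maps, and from noticing that a homeomorphism supplies exactly the stronger connectedness that this requires.

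Relations also give a short proof of the other application in \cite{PS}, which is Theorem~1.3 of that paper. This proof is in Section~\ref{S:out}, and the theorems above do not depend on it.

\begin{theorem}[Po\'or--Solecki]\label{T:out}
Some conjugacy class of $\Homeo(P)$ is disjoint from $\pr\big(\Aut(\bbP)\big)$.
\end{theorem}

We do not treat the criteria of \cite{PS} for general projective Fra\"iss\'e classes, or the pointed pre-pseudoarc.

\subsection*{Notation and conventions}
Intervals $[m,n]$ consist of integers. A {\bf linear graph} is such an interval with at least two elements, with $aRb$ iff $|a-b|\leq 1$. The pre-pseudoarc $\bbP$ is a compact zero-dimensional metric space with a closed equivalence relation, also called $R$, whose classes have at most two elements. We have $P=\bbP/R$, with quotient map $\pr\colon\bbP\to P$. Fixed metrics on $\bbP$ and on $P$ are both denoted by $d$.

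The group $\Aut(\bbP)$ consists of the homeomorphisms of $\bbP$ that map $R$ onto $R$. It is closed in the homeomorphism group of $\bbP$, so it is Polish under uniform convergence. For $\sigma\in\Aut(\bbP)$, the homeomorphism $\pr(\sigma)$ is defined by $\pr(\sigma)\circ\pr=\pr\circ\sigma$.

An {\bf epimorphism} from $\bbP$, or from a linear graph, to a linear graph is a continuous surjection mapping $R$ onto $R$. Every $R$-preserving surjection between linear graphs is an epimorphism. For an epimorphism $\phi\colon\bbP\to A$ and $a\in A$, put
\[
P^\phi_a=\pr\big(\phi^{-1}(a)\big).
\]
These closed sets cover $P$, and $P^\phi_a$ meets $P^\phi_b$ iff $aRb$. Let $\mesh(\phi)$ be the largest of the diameters of the sets $\phi^{-1}(a)$ and $P^\phi_a$. We use the following basic properties of $\bbP$ from \cite{IS}; see Appendix~\ref{A:facts}.
\begin{enumerate}
\item[(P1)] There are epimorphisms from $\bbP$ onto every linear graph, and there are epimorphisms from $\bbP$ of arbitrarily small mesh.
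\item[(P2)] For epimorphisms $\phi\colon\bbP\to A$ and $f\colon B\to A$, there is an epimorphism $\psi\colon\bbP\to B$ with $f\psi=\phi$.
\item[(P3)] For epimorphisms $\phi,\psi\colon\bbP\to A$, there is $\sigma\in\Aut(\bbP)$ with $\phi\sigma=\psi$.
\end{enumerate}

\section{Relations and neighborhoods}\label{S:rel}

Let $A$ be a linear graph. Pairs $(a,b),(a',b')\in A\times A$ are {\bf adjacent} if $aRa'$ and $bRb'$. They are {\bf side-adjacent} if, in addition, $a=a'$ or $b=b'$. A relation $r\subseteq A\times A$ is {\bf spanning} if both of its projections equal $A$ and it is connected under adjacency. It is {\bf strongly spanning} if it is, moreover, connected under side-adjacency. For an epimorphism $\phi\colon\bbP\to A$, let
\[
N(\phi,r)=\big\{\sigma\in\Aut(\bbP)\mid \big(\phi(x),\phi(\sigma x)\big)\in r\hbox{ for all }x\in\bbP\big\}.
\]

\begin{lemma}\label{L:realize}
If $r$ is spanning, then $N(\phi,r)\neq\emptyset$.
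\end{lemma}

\begin{proof}
Take a walk $\big(f(j),g(j)\big)_{j\in B}$ in $r$ that visits every element of $r$. Then $f,g\colon B\to A$ are epimorphisms. By (P2), there is $\psi$ with $f\psi=\phi$, and by (P3), there is $\sigma$ with $\phi\sigma=g\psi$. So $\big(\phi(x),\phi(\sigma x)\big)=\big(f(\psi x),g(\psi x)\big)\in r$ for all $x$.
\end{proof}

For epimorphisms $\phi,\psi\colon\bbP\to A$ and $h\in\Homeo(P)$, put
\[
r(\phi,\psi)=\big\{\big(\phi(x),\psi(x)\big)\mid x\in\bbP\big\},\qquad
s(\phi,h)=\big\{(a,b)\mid P^\phi_a\cap h^{-1}(P^\phi_b)\neq\emptyset\big\}.
\]

\begin{lemma}\label{L:span}
The relation $r(\phi,\psi)$ is spanning, and $s(\phi,h)$ is strongly spanning.
\end{lemma}

\begin{proof}
All the projections clearly equal $A$. Since $P$ is connected, in a finite cover of $P$ by non-empty closed sets, any two members are joined by a sequence of members in which consecutive ones meet.

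Apply this to the sets $\pr\big(\phi^{-1}(a)\cap\psi^{-1}(b)\big)$, for $(a,b)\in r(\phi,\psi)$. If two of them meet, then their indices are adjacent. So $r(\phi,\psi)$ is spanning.

Now apply it to the sets $P^\phi_a\cap h^{-1}(P^\phi_b)$, for $(a,b)\in s(\phi,h)$. If the sets indexed by $(a,b)$ and $(a',b')$ share a point, then $aRa'$ and $bRb'$, and the same point shows that $(a,b')\in s(\phi,h)$. This pair is side-adjacent to both $(a,b)$ and $(a',b')$.
\end{proof}

\begin{lemma}\label{L:small}
Let $U$ be a neighborhood of $\gamma$ in $\Aut(\bbP)$, and let $V$ be a neighborhood of $h$ in $\Homeo(P)$. If $\mesh(\phi)$ is small enough, then
\[
N\big(\phi,r(\phi,\phi\gamma)\big)\subseteq U\quad\hbox{and}\quad \pr\big(N(\phi,s(\phi,h))\big)\subseteq V.
\]
\end{lemma}

\begin{proof}
Put $\delta=\mesh(\phi)$. If $\sigma\in N\big(\phi,r(\phi,\phi\gamma)\big)$, then for each $x\in\bbP$ there is $y\in\bbP$ with $d(x,y)\leq\delta$ and $d(\sigma x,\gamma y)\leq\delta$. If $\sigma\in N\big(\phi,s(\phi,h)\big)$, then for each $p\in P$ there is $q\in P$ with $d(p,q)\leq\delta$ and $d\big(\pr(\sigma)(p),h(q)\big)\leq\delta$. The conclusion follows from the uniform continuity of $\gamma$ and $h$.
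\end{proof}

\section{Dense diagonal conjugacy classes}\label{S:dense}

The combinatorial content of Theorem~\ref{T:generic} is in the next lemma.

\begin{lemma}\label{L:reflect}
For each linear graph $A$, there are a linear graph $L$ and epimorphisms $\alpha,\beta\colon L\to A$ such that, whenever $r\subseteq A\times A$ is spanning and $s\subseteq A\times A$ is strongly spanning, the relation
\begin{equation}\label{E:tiling}
r*s=\big\{(u,v)\in L\times L\mid (\alpha u,\alpha v)\in r\hbox{ and }(\beta u,\beta v)\in s\big\}
\end{equation}
is spanning.
\end{lemma}

\begin{proof}
Say $A=[0,m-1]$. Cut $L=[0,m^2-1]$ into consecutive blocks $L_j$, $j\in A$, with $m$ elements each. Let $\beta$ equal $j$ on $L_j$. Let $\alpha$ map $L_j$ bijectively onto $A$, increasingly for even $j$ and decreasingly for odd $j$. Thus $\alpha$ takes the same value at the last point of a block and at the first point of the next one.

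The relation $r*s$ is the union of the tiles
\[
T_{j,k}=\big\{(u,v)\in L_j\times L_k\mid (\alpha u,\alpha v)\in r\big\},\qquad (j,k)\in s.
\]
Each $T_{j,k}$ is a copy of $r$, so it is connected and its projections are $L_j$ and $L_k$. Since both projections of $s$ equal $A$, both projections of $r*s$ equal $L$.

It remains to see that tiles with side-adjacent indices touch. By symmetry, consider $T_{j,k}$ and $T_{j+1,k}$. Let $u$ be the last point of $L_j$, and pick $v$ with $(u,v)\in T_{j,k}$. Since $\alpha(u+1)=\alpha(u)$, we have $(u+1,v)\in T_{j+1,k}$.
\end{proof}

\begin{remark}
It is not enough for $s$ to be spanning. If $A=[0,1]$, $r$ is the antidiagonal, and $s$ is the diagonal, then $r*s=\{(0,1),(1,0),(2,3),(3,2)\}$ is not connected.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:generic}]
For a non-empty open set $V\subseteq\Homeo(P)^I$, let
\[
D_V=\big\{(\sigma_i)\in\Aut(\bbP)^I\mid \big(\pr(\tau\sigma_i\tau^{-1})\big)_{i\in I}\in V\hbox{ for some }\tau\in\Aut(\bbP)\big\}.
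\]
This set is open, and the set in the theorem is the intersection of the sets $D_V$ with $V$ ranging over a countable basis. By the Baire category theorem, it suffices to show that $D_V$ meets each non-empty open set $U\subseteq\Aut(\bbP)^I$.

Fix $(\gamma_i)\in U$ and $(h_i)\in V$. Basic open sets restrict only finitely many coordinates. So (P1) and Lemma~\ref{L:small} give one epimorphism $\phi\colon\bbP\to A$ such that, with $r_i=r(\phi,\phi\gamma_i)$ and $s_i=s(\phi,h_i)$,
\[
\prod_{i\in I}N(\phi,r_i)\subseteq U\quad\hbox{and}\quad \prod_{i\in I}\pr\big(N(\phi,s_i)\big)\subseteq V.
\]
Take $\alpha,\beta\colon L\to A$ from Lemma~\ref{L:reflect}. By (P2) and (P3), there are an epimorphism $\chi\colon\bbP\to L$ and $\tau\in\Aut(\bbP)$ with
\[
\alpha\chi=\phi\quad\hbox{and}\quad\beta\chi=\phi\tau.
\]
Each $r_i*s_i$ is spanning by Lemmas~\ref{L:span} and~\ref{L:reflect}, so Lemma~\ref{L:realize} gives $\sigma_i\in N(\chi,r_i*s_i)$. By \eqref{E:tiling}, for all $x\in\bbP$,
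\[
\big(\phi(x),\phi(\sigma_ix)\big)\in r_i\quad\hbox{and}\quad\big(\phi(\tau x),\phi(\tau\sigma_ix)\big)\in s_i.
\]
In other words, $\sigma_i\in N(\phi,r_i)$ and $\tau\sigma_i\tau^{-1}\in N(\phi,s_i)$. Hence $(\sigma_i)\in U\cap D_V$.
\end{proof}

This also completes the proof of Theorem~\ref{T:homeo}.

\section{A conjugacy class that misses the automorphisms of the pre-pseudoarc}\label{S:out}

Say that $h\in\Homeo(P)$ {\bf drifts} if there is $c>0$ such that, for each $\delta>0$, some orbit segment $p_j=h^j(p_0)$, $0\leq j\leq m$, satisfies
\[
d(p_j,p_{j+1})<\delta\ \hbox{ for all }j<m,\quad\hbox{and}\quad d(p_0,p_m)\geq c.
\]
By uniform continuity, this property is invariant under conjugation. So Theorem~\ref{T:out} follows from the theorem below.

\begin{theorem}\label{T:drift}\
\begin{enumerate}
\item[(i)] If $\sigma\in\Aut(\bbP)$, then $\pr(\sigma)$ does not drift.
\item[(ii)] Some homeomorphism of $P$ drifts.
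\end{enumerate}
\end{theorem}

The plan of sliding points along copies of a pointwise fixed continuum, and the use of $\sigma^2$, come from \cite[Section~5]{PS}. That a large set of periodic points can obstruct finite-to-one zero-dimensional covers goes back to Kulesza \cite{Ku}. We obtain the homeomorphism as a decreasing intersection of relations, which removes the need for the types and the amalgamation lemmas of \cite{PS}.

Fix an epimorphism $\phi_0\colon\bbP\to[0,2]$. The closed sets $E=P^{\phi_0}_0$ and $F=P^{\phi_0}_2$ are disjoint. Write $\Delta_k=\{(a,b)\in[0,k]^2\mid aRb\}$. A {\bf condition} is a triple $(\phi,r,k)$, where $\phi\colon\bbP\to[0,n]$ is an epimorphism, $r\subseteq[0,n]^2$ is spanning, $0<k\leq n$, and
\[
\Delta_k\subseteq r,\qquad P^\phi_0\subseteq E,\qquad P^\phi_k\subseteq F.
\]
Put $\Gamma(\phi,r)=\{(x,y)\in\bbP^2\mid(\phi x,\phi y)\in r\}$. A condition $(\psi,r',k')$ {\bf extends} $(\phi,r,k)$ if $\Gamma(\psi,r')\subseteq\Gamma(\phi,r)$ and $\mesh(\psi)\leq\mesh(\phi)$. This holds whenever $\phi=f\psi$ and $f\times f$ maps $r'$ into $r$.

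We need two ways to extend a condition. The first creates a long slow orbit, and the second brings the relation closer to a function.

\begin{lemma}\label{L:slide}
Each condition $(\phi,r,k)$ has an extension $(\psi,r',k)$ such that $P^\psi_{2k}\subseteq E$ and, for $k<a<2k$, the only pair in $r'$ with first coordinate $a$ is $(a,a+1)$.
\end{lemma}

\begin{proof}
Let $[0,n]$ be the range of $\phi$. Define an epimorphism $f\colon[0,2k+n]\to[0,n]$ by $f(a)=a$ for $a\leq k$ and $f(a)=|a-2k|$ for $a\geq k$. By (P2), take $\psi$ with $f\psi=\phi$. The relation
\[
r'=\Delta_k\cup\{(a,a+1)\mid k\leq a<2k\}\cup\{(a+2k,b+2k)\mid(a,b)\in r\}
\]
is spanning, and $f\times f$ maps it into $r$ because $\Delta_k\subseteq r$. Finally, $f(0)=f(2k)=0$ and $f(k)=k$, which gives the required inclusions in $E$ and $F$.
\end{proof}

\begin{lemma}\label{L:sharp}
For each $\epsilon>0$, each condition $(\phi,r,k)$ has an extension $(\psi,r',k')$ with $\mesh(\psi)<\epsilon$ such that, for all $(x,y),(x',y')\in\Gamma(\psi,r')$,
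\[
xRx'\ \Rightarrow\ d\big(\pr(y),\pr(y')\big)\leq4\,\mesh(\phi).
\]
\end{lemma}

\begin{proof}
Let $f_0,g_0\colon[0,m]\to[0,n]$ be the coordinates of a walk in $r$ that starts with $(0,0),(1,1),\dots,(k,k)$ and then visits all of $r$. By (P2), take $\psi_0$ with $f_0\psi_0=\phi$. By (P1), take $\psi_1\colon\bbP\to B$ with mesh less than $\epsilon$ and so small that $\psi_0=u\psi_1$ for some function $u$; this $u$ is an epimorphism. Walking through $B$ from a point of $u^{-1}(0)$, we get an epimorphism $v\colon[0,l]\to B$ with $uv(0)=0$. By (P2), take $\psi$ with $v\psi=\psi_1$, so that $\mesh(\psi)<\epsilon$. Put $f=f_0uv$ and $g=g_0uv$, and let $k'$ be least with $uv(k')=k$. Then
\begin{equation}\label{E:walk}
\begin{gathered}
f\psi=\phi,\qquad \big(f(a),g(a)\big)\in r\ \hbox{ for all }a,\\
f(0)=0,\qquad f(k')=k,\qquad f(a)=g(a)\leq k\ \hbox{ for }a\leq k'.
\end{gathered}
\end{equation}

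Next we find a spanning relation $q\subseteq[0,l]^2$ such that $(0,0)\in q$ and $g(a)=f(b)$ for all $(a,b)\in q$. We do this by adding an endpoint, as in \cite[Appendix~B]{PS}. Extend $f$ and $g$ to epimorphisms $[-1,l]\to[-1,n]$ by sending $-1$ to $-1$. By (P1) and (P2), there are epimorphisms $\xi,\eta\colon\bbP\to[-1,l]$ with $g\xi=f\eta$. The relation $r(\xi,\eta)$ is spanning by Lemma~\ref{L:span}. Its pairs $(a,b)$ satisfy $g(a)=f(b)$, and so $a=-1$ iff $b=-1$. Hence it contains $(-1,-1)$, and the only other pair in it adjacent to $(-1,-1)$ is $(0,0)$. Deleting $(-1,-1)$ leaves the desired $q$.

Let $r'=q\cup\Delta_{k'}$, a spanning relation on $[0,l]$. By \eqref{E:walk}, $f\times f$ maps $q$ into $r$ and $\Delta_{k'}$ into $\Delta_k$, and $(\psi,r',k')$ is a condition extending $(\phi,r,k)$. Moreover, $|g(a)-f(b)|\leq1$ for all $(a,b)\in r'$, so $|g(\psi x)-\phi(y)|\leq1$ for all $(x,y)\in\Gamma(\psi,r')$. If also $(x',y')\in\Gamma(\psi,r')$ and $xRx'$, then $|\phi(y)-\phi(y')|\leq3$. Since consecutive sets $P^\phi_a$ meet, the estimate follows.
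\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:drift}]
(i) Let $h=\pr(\sigma)$ and $c>0$. Take $\phi$ with $\mesh(\phi)<c/2$, and consider the compact set
\[
W=\{x\in\bbP\mid\phi(\sigma^2x)\neq\phi(x)\}.
\]
If $h$ fixes $\pr(x)$, then $\sigma$ permutes the $R$-class of $x$. This class has at most two elements, so $\sigma^2x=x$. Thus $h$ has no fixed point in $\pr(W)$, and there is $0<\delta<c/2$ with $d(p,h(p))\geq\delta$ for all $p\in\pr(W)$.

Suppose that the orbit segment $p_j=\pr(\sigma^jx)$, $0\leq j\leq m$, has all its steps shorter than $\delta$. Then $\sigma^jx\notin W$ for $j<m$, so $\phi(\sigma^jx)=\phi(x)$ for all even $j\leq m$. Therefore $d(p_0,p_m)\leq\mesh(\phi)+\delta<c$.

(ii) Exchanging the two coordinates of $r$ turns conditions into conditions, so Lemma~\ref{L:sharp} also holds with the coordinates exchanged. Start with the condition $(\phi_0,\Delta_2,2)$ and apply, in rotation, Lemma~\ref{L:sharp}, its exchanged form, and Lemma~\ref{L:slide}, with $\epsilon$ tending to $0$. We get conditions $(\phi_i,r_i,k_i)$, each extending the previous one, with $\mesh(\phi_i)\to0$. Let
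\[
\Gamma=\bigcap_i\Gamma(\phi_i,r_i).
\]
By compactness, both projections of $\Gamma$ equal $\bbP$. By the two forms of Lemma~\ref{L:sharp}, for $(x,y),(x',y')\in\Gamma$ we have $\pr(x)=\pr(x')$ iff $\pr(y)=\pr(y')$. So $(\pr\times\pr)(\Gamma)$ is the graph of a bijection $h$ of $P$. The graph is compact, so $h$ is a homeomorphism.

Let $(\psi,r',k)$ be one of the conditions produced by Lemma~\ref{L:slide}, and let $\mu=\mesh(\psi)$. Pick $x_0$ with $\psi(x_0)=k+1$, and then $x_1,\dots,x_{k-1}$ with $(x_j,x_{j+1})\in\Gamma$. Necessarily $\psi(x_j)=k+1+j$. So the points $p_j=\pr(x_j)$ form an orbit segment of $h$ with steps of length at most $2\mu$. Its first point is within $\mu$ of $P^\psi_k\subseteq F$, and its last point lies in $P^\psi_{2k}\subseteq E$. Hence $d(p_0,p_{k-1})\geq d(E,F)-\mu$. Since $\mu$ can be arbitrarily small, $h$ drifts.
\end{proof}

\appendix

\section{The pre-pseudoarc}\label{A:facts}

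The only outside result about $\bbP$ and $P$ used in this paper is the following. It combines the existence of projective Fra\"iss\'e limits with Theorem~3.1, Lemma~4.1, and Theorem~4.2 of \cite{IS}.

\begin{theorem}[Irwin--Solecki]
There is a compact zero-dimensional metric space $\bbP$ with a closed equivalence relation $R$ such that the $R$-classes have at most two elements, $\bbP/R$ is the pseudoarc, and
\begin{enumerate}
\item[(L1)] there is an epimorphism from $\bbP$ onto each linear graph;
\item[(L2)] each continuous map from $\bbP$ to a finite discrete space factors through an epimorphism from $\bbP$ onto a linear graph;
\item[(L3)] for epimorphisms $\phi,\psi$ from $\bbP$ onto the same linear graph, there is $\sigma\in\Aut(\bbP)$ with $\phi\sigma=\psi$.
\end{enumerate}
\end{theorem}

Property (P3) is (L3), and the first half of (P1) is (L1). For the second half, apply (L2) to a partition of $\bbP$ into small clopen sets and use the uniform continuity of $\pr$. For (P2), take any epimorphism $\psi_0\colon\bbP\to B$, find $\sigma$ with $f\psi_0\sigma=\phi$ by (L3), and let $\psi=\psi_0\sigma$.

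\begin{thebibliography}{9}

\bibitem{BM} T.~Bice and M.~Malicki, \emph{Homeomorphisms of the pseudoarc}, arXiv:2412.20401.

\bibitem{GW} E.~Glasner and B.~Weiss, \emph{The topological Rohlin property and topological entropy}, Amer. J. Math. \textbf{123} (2001), 1055--1070.

\bibitem{IS} T.~Irwin and S.~Solecki, \emph{Projective Fra\"iss\'e limits and the pseudo-arc}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3077--3096.

\bibitem{KR} A.~S.~Kechris and C.~Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. Lond. Math. Soc. \textbf{94} (2007), 302--350.

\bibitem{Ku} J.~Kulesza, \emph{Zero-dimensional covers of finite dimensional dynamical systems}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 939--950.

\bibitem{Kw} A.~Kwiatkowska, \emph{Large orbits, projective Fra\"iss\'e limits, and the pseudo-arc}, arXiv:1210.6709, revised version.

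\bibitem{Ma} M.~Malicki, \emph{Rokhlin properties in homeomorphism groups of compact metric spaces}, arXiv:2608.10960.

\bibitem{PS} M.~Po\'or and S.~Solecki, \emph{Homeomorphisms of continua through projective Fra\"iss\'e limits}, arXiv:2511.01273.

\end{thebibliography}

\end{document}
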